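\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{booktabs,array,tabularx,float}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Oh}{\widehat O}

\title{Colored range LIS in two dimensions below the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Colored two-dimensional range LIS asks, for $n$ colored points and each of $Q$ rectangles, for a longest monochromatic increasing chain inside the rectangle. With $N=n+Q$, the best known time is $\Ot(N^{3/2})$ plus the output size, and this exponent is conditionally optimal for combinatorial algorithms. We find all optimum lengths and attaining colors deterministically in $O(N^{1.492})$ time. The main step is a structural theorem. The query corners can be grouped, without looking at the points, so that the score of every color is a row term plus a column term on almost all pairs of groups, except where one chain uses a large share of that color. We also obtain an exponent below $3/2$ for exact weighted colored queries in one dimension, and show that $(1+\varepsilon)$-approximate weighted colored queries in two dimensions are equivalent to All-Edges Sparse Triangle.
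\end{abstract}

\section{Introduction}
In colored 2D range LIS, each query rectangle asks for a longest strictly increasing chain whose points share a color. The 1D problem allows only vertical slabs as queries and already contains range mode. Karthik and Rahul~\cite{kr} introduced both problems and solved balanced batches with exponents $5/3$ and $3/2$. They also showed that a combinatorial algorithm with exponent below $3/2$ would give truly subcubic combinatorial Boolean matrix multiplication.

In one dimension, fast matrix multiplication passes this barrier. Vassilevska Williams and Xu~\cite{vx} showed this for range mode, and di Gravina and Di Gregorio~\cite{dd} for colored 1D range LIS. In two dimensions~\cite{dd} reaches exactly $3/2$, and goes lower only when all monochromatic chains have logarithmic length. We break the barrier for all inputs (Theorem~\ref{thm:main}).

The 1D algorithms order the query endpoints along a line, on which every score is monotone and every color has few nonzero mixed differences. Corners in the plane have no such order. Our substitute is Theorem~\ref{thm:flat}, which gives one family of tiles, common to all colors, on which almost all short-chain scores separate additively. Long chains pass through a few pivots. In both cases we count scores modulo a small integer by matrix multiplication and then remove the false matches.

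\paragraph{Notation.} We write $N=n+Q$, $\lambda=\log_2(2+N)$, and $K$ for the number of points reported over the whole batch. The notation $\Ot$ hides powers of $\lambda$, and $\Oh$ hides factors $N^{o(1)}$. All algorithms are deterministic.

\paragraph{Model.} We work on a word RAM with $O(\log N)$-bit words. Points have unit weight, except in Sections~\ref{sec:oracle} and~\ref{sec:weighted}, where weights are polynomially bounded positive integers. The rank reduction of~\cite[Section 1]{dd} makes all coordinates distinct and preserves strict chains.

We view a point $p$ as a unit cell, with southwest vertex $p^-$ and northeast vertex $p^+$, in a square grid whose side is a power of two. Edges directed east and north have weight zero, and the diagonal from $p^-$ to $p^+$ has the weight of $p$. For vertices $l\le r$ (coordinatewise), let $d(l,r)$ be the maximum weight of a path from $l$ to $r$. This is the weight of a best chain between these corners. We write $d_c$ when only points of color $c$ are used, so the query $(l,r)$ asks for $\max_c d_c(l,r)$.

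A \emph{rectangle} is a product of two intervals of vertices, and a \emph{block} is a product of two dyadic intervals of cells. The binary expansions of the coordinates of $r$ split the cells southwest of $r$ into $O(\lambda^2)$ blocks, the \emph{blocks of $r$}. The vertices having a given block form a rectangle. The blocks of a lower corner $l$ split the cells northeast of it in the same way. Every cell lies in $O(\lambda^2)$ blocks.

Table~\ref{tab:results} lists the results. Pivots, the separation of colors by size, and products on separable tiles all appear in one dimension in~\cite{kr,dd}. Other borrowed ideas are credited where they are used. We do not improve the exponent $3/2$ for \emph{exact} colored 2D queries with arbitrary weights.

\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{.40\linewidth}YY@{}}
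\toprule
Problem & Previous bound~\cite{dd} & This work\\
\midrule
Colored 2D & $\Ot(N^{3/2})$ & $O(N^{1.492})$\\
Weighted colored 1D & $\Ot(N^{3/2})$ & $O(N^{1.49998})$\\
Weighted colored 2D, $(1+\varepsilon)$-approx. & $\Ot(N^{3/2})$ (exact) & $N^{18/13+o(1)}$\\
Colored 2D, height $N^{o(1)}$ & $\Ot(N^{3/2})$ & $N^{18/13+o(1)}$\\
\bottomrule
\end{tabularx}
\caption{Time to find the score and an attaining color, for $Q=\Theta(n)$ and fixed $\varepsilon$. The height is the length of a longest monochromatic chain. The last bound was known for height $o(\log N)$.}
\label{tab:results}
\end{table}

\section{Evaluating one color}\label{sec:oracle}
We need to evaluate $d_c$ in time independent of the length of the chain.
\begin{lemma}[Score oracle]\label{lem:oracle}
A set of $s$ weighted points can be preprocessed in $s^{1+o(1)}$ time so that any $d(l,r)$ is computed in $s^{o(1)}$ time.
\end{lemma}

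Write $l\preceq l'$ if $l_x\le l'_x$ and $l_y\ge l'_y$, that is, if $l$ is weakly northwest of $l'$. The following inequality is standard.
\begin{lemma}[Exchange inequality]\label{lem:exchange}
If $l\preceq l'$, $r\preceq r'$, and both $l,l'$ are at most both $r,r'$, then
\[
 E(l,l';r,r'):=d(l,r)+d(l',r')-d(l,r')-d(l',r)\ge0 .
\]
\end{lemma}
\begin{proof}
A path from $l$ to $r'$ passes weakly above $l'$ and weakly below $r$. It therefore meets every path from $l'$ to $r$, and since the grid is plane they share a vertex. Take both paths optimal and swap their parts after that vertex.
\end{proof}

\paragraph{Three-sided functions.} Fix a vertical grid line, and let $z_y$ be its vertex at height $y$. The \emph{sites} are the heights $p^+_y$ of the points to its left. We use Korogi's structure~\cite[Algorithm 3]{korogi} in the persistent form of~\cite[Theorem 5.1 and its proof]{dd}. In $\Ot(s)$ time it creates $\Ot(s)$ \emph{nodes}. A node $u$ has an interval $I_u$ from a fixed balanced binary subdivision of the sites. It represents a function $f_u$ on $I_u$, obtained by adding a stored constant to the functions of its two children. For each $l$ left of the line, the function $y\mapsto d(l,z_y)$ on the sites $y\ge l_y$ is the maximum of the functions of $O(\log s)$ roots, which are found in $O(\log s)$ time. The symmetric structure evaluates $d(z_y,r)$ in $O(\log^2s)$ time.

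\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
We store a coarse Voronoi diagram at every node. Voronoi diagrams were used for dense alignment grids in~\cite{cgmw}.

Work in the rank space of the $s$ points. By recursing on both sides of the median vertical line, we may assume that the query crosses it. For a node $u$ and a vertex $r$ on or right of the line, define
\[
 V_u(r)=\max\{f_u(y)+d(z_y,r):y\in I_u,\ y\le r_y\},
\]
with $\max\varnothing=-\infty$. A chain with no point left of the line is accounted for by $d(z_{l_y},r)$. For the other chains, split the sites $y\ge l_y$ into $O(\log s)$ nodes under each root. Thus $O(\log^2s)$ values $V_u(r)$ determine $d(l,r)$.

Put $h=\lceil\sqrt{\log_2(2s)}\,\rceil$. Cut the subtree of $u$ at depth $h$, and let $u_1,\dots,u_k$, $k\le2^h$, be the resulting leaves from bottom to top. Let $W_i$ be $V_{u_i}$ plus the constants above $u_i$ in this subtree, so that $V_u=\max_iW_i$. Where $V_u(r)$ is finite, the largest maximizing index \emph{wins} at $r$. Two facts hold.

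\emph{(a) If $i<j$ and $W_j(r)\ge W_i(r)$ with $W_j(r)$ finite, then the same holds at every $r'$ directly above $r$.} Let the site $y$ attain $W_j(r)$, and let $y'\in I_{u_i}$. Since $z_y\preceq z_{y'}$ and $r'\preceq r$, Lemma~\ref{lem:exchange} gives $d(z_y,r')-d(z_{y'},r')\ge d(z_y,r)-d(z_{y'},r)$. Hence $y$ remains at least as good as $y'$. In particular the winner is nondecreasing up each vertical line.

\emph{(b) If $i$ wins at $r$, it wins somewhere on every vertical line between the median line and $r$.} Let $r'$ be a vertex of a path attaining $W_i(r)$. Then $W_i(r)\le W_i(r')+d(r',r)$, whereas $W_j(r)\ge W_j(r')+d(r',r)$ for every $j$. So $i$ wins at $r'$.

For each $i$ store the last vertical line on which it wins, if any. Given $r$, use (b) to list the indices that win somewhere on its line. For consecutive indices $i<j$ of this list, (a) shows that the winner at $r$ is at least $j$ exactly when $W_j(r)$ is finite and at least $W_i(r)$. Binary search therefore computes $V_u(r)$ with $O(2^h)$ steps and $O(h)$ recursive calls. The recursion has depth $O(h)$, so an evaluation takes $2^hh^{O(h)}\log^2s=s^{o(1)}$ time.

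Process the nodes from the bottom up. By (a) and (b), the last line of $i$ is found by a binary search over lines with an inner binary search over heights, evaluating all $W_j$ at each probe. This costs $s^{o(1)}$ per node.
\end{proof}

\section{A common family of flat tiles}\label{sec:flat}
Fix a vertex $o$ and sets $X,Y$ of at most $R$ vertices each, with $l\le o\le r$ for all $l\in X$ and $r\in Y$. For $A\subseteq X$, let $a,a'$ be the northwest and southeast corners of its bounding rectangle. Define $b,b'$ likewise for $B\subseteq Y$. Call $A\times B$ \emph{flat} if $E(a,a';b,b')=0$; four oracle calls test this. For $l\in A$ and $r\in B$ we have $a\preceq l\preceq a'$ and $b\preceq r\preceq b'$, so $E(a,a';b,b')$ is the sum of $E(a,l;b,r)$ and three other nonnegative terms. On a flat product, therefore,
\begin{equation}\label{eq:sep}
 d(l,r)=d(l,b)+\bigl(d(a,r)-d(a,b)\bigr).
\end{equation}

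\paragraph{Groups and tiles.} Fix an integer $1\le g\le R$. For each dyadic interval of first coordinates, sort the vertices of $X$ over that interval by height. Cut the list into \emph{groups} of exactly $g$ vertices and drop the remainder. There are $O(\lambda R/g)$ groups, and each vertex is in $O(\lambda)$ of them. The vertices of $X$ in any rectangle form $O(\lambda)$ disjoint ranges of these lists. They can thus be partitioned into whole groups and $O(g\lambda)$ \emph{leftover} vertices. Form groups in $Y$ in the same way. A \emph{tile} is the product of a group of $X$ and a group of $Y$. Tiles do not depend on the points.

\begin{theorem}\label{thm:flat}
Let $\Delta\le v\le s$ be positive integers. Given the oracle for a set of at most $s$ points, one can compute
\begin{enumerate}
\item[(i)] a family of strips $A\times\{r\}$, each assigned to a flat tile $A\times B$ with $r\in B$, and
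\item[(ii)] a list of $\Ot\bigl(Rg(s/\Delta+v\Delta)\bigr)$ exceptional pairs,
\end{enumerate}
which together contain each $(l,r)\in X\times Y$ with $d(l,r)<v$ exactly once. The running time is $\Oh\bigl(R^2/g+Rg(s/\Delta+v\Delta)\bigr)$.
\end{theorem}

The proof uses two lemmas. The first says that for fixed $r$ the score varies little on most groups of a suitable shape. The second turns small variation on $A$ into flatness on most $B$.

\begin{lemma}[Coarse levels]\label{lem:levels}
For at most $s$ points, a vertex $r$ and an integer $\Delta\ge1$, the set $\{l:l\le r\}$ can be partitioned into $O(1+s/\Delta)$ rectangles, each with a label $t$ such that $t\le d(l,r)<t+2\Delta$ on it. This takes $\Oh(1+s/\Delta)$ time. The same holds with the roles of $l$ and $r$ exchanged.
\end{lemma}
\begin{proof}
Put $F(l)=d(l,r)$, and let $s_j$ be the number of points $p$ with $p^+\le r$ and $1+d(p^+,r)=j$. Then $\sum_js_j\le s$. The set $\{F\ge j\}$ is the union of the $s_j$ quadrants $\{l\le p^-\}$ of these points, because the $j$th point from the end of an optimal chain is one of them.

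Let $U_0$ be the whole domain. For $t=\Delta,2\Delta,\dots$ we build a union of quadrants $U_t$ with
\[
 \{F\ge t+\Delta\}\subseteq U_t\subseteq\{F\ge t\},
\]
stopping at the first empty one. Start at $x=0$. Find the largest $y$ with $F(x,y)\ge t+\Delta$, and then the largest $x'$ with $F(x',y)\ge t$. Add the quadrant with apex $(x',y)$ and repeat from $x'+1$, as long as such a $y$ exists. Each step is two binary searches.

Fix $j$ with $t<j\le t+\Delta$. Every starting vertex $(x,y)$ lies in $\{F\ge j\}$. If two of them, $(x_1,y_1)$ and a later $(x_2,y_2)$, were in the same one of its $s_j$ quadrants, then $F(x_2,y_1)\ge j$, contradicting the choice of $x'$ in the earlier step. So $U_t$ has at most $\min_js_j\le\frac1\Delta\sum_{t<j\le t+\Delta}s_j$ apexes, and there are at most $s/\Delta$ apexes over all $t$.

The sets $U_t$ are nested, and $t\le F<t+2\Delta$ on $U_t\setminus U_{t+\Delta}$. Cut this difference into rectangles by vertical lines at the apexes of its two sets, and label them $t$.
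\end{proof}

\begin{lemma}[Two values force flatness]\label{lem:two}
Let $A\subseteq X$ have corners $a,a'$. If $d(a,\cdot)$ and $d(a',\cdot)$ are both constant on $Z\subseteq Y$, then $A\times B$ is flat for every $B$ inside the bounding rectangle of $Z$.
\end{lemma}
\begin{proof}
For $r\ge o$ put $\varphi(r)=d(a',r)-d(a,r)$. Since $\varphi(r')-\varphi(r)=E(a,a';r,r')$, the function $\varphi$ is nondecreasing in the order $\preceq$.

Any two vertices of $Z$ are comparable under $\le$ or under $\preceq$. In the first case both $d(a,\cdot)$ and $d(a',\cdot)$ are constant on their bounding rectangle, since both are nondecreasing under $\le$. In the second case $\varphi$ is constant there by its monotonicity. So in either case $\varphi$ is constant on the bounding rectangle of the two vertices.

The northwest corner of the bounding rectangle of $Z$ lies in the bounding rectangle of a leftmost and a highest vertex of $Z$. The southeast corner lies in that of a rightmost and a lowest one. Hence $\varphi$ agrees at these two corners and is constant between them. In particular $\varphi(b)=\varphi(b')$.
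\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For each $r\in Y$ apply Lemma~\ref{lem:levels} and discard the rectangles with label at least $v$. Partition the vertices of $X$ in each remaining rectangle into groups and leftovers. For each leftover $l$ declare $(l,r)$ exceptional. This gives $\Ot(Rgs/\Delta)$ pairs in total.

For each of the at most $R/g$ groups $A$ obtained for $r$, test the $O(\lambda)$ tiles $A\times B$ with $r\in B$. If some are flat, assign $A\times\{r\}$ to one of them. Otherwise say that $A$ \emph{fails} at $r$, and declare the $g$ pairs of this strip exceptional. Every pair with $d(l,r)<v$ has now been placed exactly once.

It remains to count the failures of a fixed group $A$. If $A$ fails at $r$, its corners $a,a'$ lie in one rectangle with label below $v$. So the values $i=d(a,r)$ and $j=d(a',r)$ satisfy $i<v+2\Delta$ and $|i-j|<2\Delta$, which leaves $O(v\Delta)$ pairs $(i,j)$. For one such pair, let $Z$ be the set of all $r\in Y$ having these two values. All but $O(g\lambda)$ vertices of $Z$ belong to a group inside the bounding rectangle of $Z$, and by Lemma~\ref{lem:two} there is no failure at those vertices. Thus $A$ fails $O(v\Delta g\lambda)$ times. With $O(\lambda R/g)$ groups and $g$ pairs per failure, failures contribute $\Ot(Rgv\Delta)$ pairs. The work is $N^{o(1)}$ per rectangle, group and exceptional pair.
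\end{proof}

\section{Recovering maxima from residues}\label{sec:residues}
\paragraph{Algebraic primitive.} For $\alpha/2\le\beta\le3\alpha$, an $N^\alpha\times N^\beta$ matrix and an $N^\beta\times N^\alpha$ matrix can be multiplied in time
\begin{equation}\label{eq:mm}
 N^{\alpha+\beta+\alpha^2/(4\beta)+o(1)}.
\end{equation}
This is~\cite[Theorem 1.1]{uz}, implemented modulo primes of polynomial size in~\cite[Section 4.1]{dd}. Our entries will be zeros or monomials in $\mathbb Z[z]/(z^M-1)$. Evaluation and interpolation modulo a prime larger than $2M$ and the inner dimension compute such a product with an extra factor $\Ot(M)$.

\paragraph{Terms and sketches.} Consider $\Ot(N)$ queries. A \emph{term} is a partial function $\tau$ from queries to $\{0,\dots,N\}$ that can be evaluated in $N^{o(1)}$ time. A \emph{box} is a product of two rectangles, viewed as a set of queries. A \emph{$\Delta$-sketch} of $k$ terms gives each term a set of boxes with nonnegative integer labels, such that:
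\begin{enumerate}
\item[(S1)] on a box of $\tau$ with label $t$, the term $\tau$ is defined and at least $t$;
\item[(S2)] if $\tau(q)$ is defined, then $q$ lies in a box of $\tau$ with label greater than $\tau(q)-\Delta$;
\item[(S3)] every query lies in $\Ot(k)$ boxes altogether.
\end{enumerate}
The \emph{histogram} of $q$ is $\sum_\tau z^{\tau(q)}\bmod(z^M-1)$, summed over the terms defined at $q$.

The next lemma adapts the method of Chi, Duan, Xie and Zhang~\cite{cdxz}, who count modulo a prime and subtract the false matches. The greedy choice of modulus follows~\cite{fkp}, as does~\cite[Theorem 9.3]{dd}.

\begin{lemma}[Residue recovery]\label{lem:residue}
Let a $\Delta$-sketch of $k$ terms have $J$ boxes, and let $\Delta\le P\le N$. One can choose a modulus $M=\Oh(P)$ and then, given all histograms for $M$, compute $\max_\tau\tau(q)$ for every query. The time is $\Oh(J+NP+Nk\Delta/P)$.
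\end{lemma}
\begin{proof}
By orthogonal range searching compute the largest label $m_q$ of a box containing $q$. If there is no such box, no term is defined at $q$. Otherwise (S1) and (S2) place the maximum in the window $[m_q,m_q+\Delta)$.

A \emph{collision} for $M$ consists of a query $q$, a box containing it with label $t\le m_q-\Delta$, and an integer $e$ with $|e|<\Delta$ such that $M$ divides the positive integer $m_q-t+e$. For a fixed box, the number of such $e$ is constant on each of at most three intervals of values of $m_q\bmod M$. Collisions can therefore be counted in $\Ot(J+N)$ time, and listed in additional time $\Ot(1)$ each, by range searching on the six-dimensional points $(q,m_q,m_q\bmod M)$.

For $M=1$ there are $\Ot(Nk\Delta)$ collisions by (S3). Let $\pi=2^{\lceil\sqrt\lambda\rceil}$. While $M<2P$, try all primes in $[\pi,2\pi]$ and multiply $M$ by the one leaving the fewest collisions. There are $\Omega(\pi/\lambda)$ such primes, and each integer $(m_q-t+e)/M$ has $O(\lambda)$ prime divisors. So a round multiplies the count by $O(\lambda^2/\pi)$ and the modulus by at most $2\pi$. After $O(\sqrt\lambda)$ rounds we have $2P\le M\le4\pi P$ and $\Oh(Nk\Delta/P)$ collisions.

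Suppose that $\tau(q)<m_q$ and $\tau(q)\equiv j\pmod M$ for some $j$ in the window. Let $t$ be the label given by (S2). Then $t\le\tau(q)\le j-M<m_q-\Delta$, and
\[
 j-\tau(q)=m_q-t+e,\qquad e=(j-m_q)-(\tau(q)-t),\qquad |e|<\Delta .
\]
So $q$ collides with a box of $\tau$. List all collisions, remove repeated pairs $(q,\tau)$, and evaluate each pair. Subtract $z^{\tau(q)}$ from the histogram whenever $\tau(q)<m_q$. For $j$ in the window, the coefficient of $z^{j\bmod M}$ now counts the terms equal to $j$. Return the largest such $j$ with a nonzero coefficient.
\end{proof}

\section{Colored two-dimensional range LIS}\label{sec:main}
\begin{theorem}\label{thm:main}
The optimum length and an attaining color for every query of a colored 2D range-LIS instance can be computed deterministically in $O(N^{1.492})$ total time. Reporting optimal chains adds $\Ot(K)$.
\end{theorem}

\begin{lemma}[Pivots for rectangles]\label{lem:pivots}
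For at most $s$ points and an integer $1\le v\le s$, one can select $\Ot(s/v)$ pivots in $\Ot(s)$ time so that every query with $d(l,r)\ge v$ has an optimal chain through a pivot.
\end{lemma}
\begin{proof}
For interval queries on a sequence this is~\cite[Lemma 4.2]{dd}. Apply it, with a suitable threshold $v'=\Omega(v/\lambda)$, to each dyadic vertical slab with at least $v'$ points, listing its points by height. The horizontal range of a query splits into $O(\lambda)$ dyadic slabs, and one of them contains at least $v'$ points of a given optimal chain. Replace this piece by a chain through a pivot that is optimal for the same slab and the same interval of heights. The result is a chain in the query and is no shorter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Colors and reporting.} It suffices to compute the optimum lengths in $\Oh(N^{1.4918})$ time. To recover colors, solve the instance restricted to half of the colors, send each query to a half that attains its optimum, and recurse, as in~\cite[Theorem 4.3]{dd}. The instance sizes at each of the $O(\lambda)$ depths sum to at most $N$. The structure of~\cite[Theorem 2.1]{dd} is built for all colors in $\Ot(n)$ time and reports a chain of length $\ell$ in a given color in $\Ot(1+\ell)$ time.

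\emph{Centering.} Take a balanced search tree on each axis. Assign a query to the pair of highest nodes whose splitting coordinates lie in its two ranges. Each point lies in the regions of $O(\lambda^2)$ node pairs. This gives instances of size at most $N$ and total size $\Ot(N)$, which we solve separately after rank reduction. We may thus assume that some vertex $o$ satisfies $l\le o\le r$ for all queries. Set
\[
 D=\lceil N^{0.4918}\rceil,\qquad w=N^{0.142},\qquad g=\lceil N^{0.054}\rceil .
\]
Our budget is $\Oh(ND)$. Build the oracle of Lemma~\ref{lem:oracle} for every color.

\emph{Few distinct corners.} Call a block heavy if it has more than $D$ points. There are $R=\Ot(N/D)=\Ot(N^{0.5082})$ heavy blocks. For a query $(l,r)$, directly evaluate the $\Ot(D)$ colors that occur in a block of $l$ or of $r$ that is not heavy. For each heavy block $S$ of $l$ and heavy block $T$ of $r$, create the query $(\sigma_S,\rho_T)$. Here $\sigma_S$ is the coordinatewise minimum of $o$ and the southwest corner of $S$, and $\rho_T$ is the maximum of $o$ and the northeast corner of $T$. The new query lies inside the old one and contains every chain that starts in $S$ and ends in $T$. So it remains to answer $\Ot(N)$ centered queries in a product $X\times Y$ with $|X|,|Y|\le R$.

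\emph{Small and large colors.} For each color $c$ with at most $D$ points, evaluate $d_c(p^-,q^+)$ for all its pairs $p\le q$, and answer the queries by a four-dimensional dominance maximum. Evaluate each of the at most $D$ colors with more than $N/D$ points on every query. Both steps cost $\Oh(ND)$.

Divide the other colors into $O(\lambda)$ classes with sizes in $(s/2,s]$, where $D<s<2N/D$. Fix one class. It has at most $2N/s$ colors. Put $v=\lceil s/w\rceil$.

\emph{Long chains.} Lemma~\ref{lem:pivots} gives $k=\Ot(wN/s)\le\Ot(N^{0.6502})$ pivots for the class. A pivot $p$ of color $c$ defines the term
\[
 \tau_p(l,r)=d_c(l,p^-)+1+d_c(p^+,r)\qquad(l\le p^-,\ p^+\le r).
\]
Apply Lemma~\ref{lem:levels} to both scores with $\Delta=\lceil\sqrt{ws/D}\,\rceil$. Take all products of the two partitions, giving the product of rectangles with labels $t,t'$ the label $t+1+t'$. This is a $4\Delta$-sketch with $O(ks^2/\Delta^2)=\Ot(ND)$ boxes. Choose
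\[
 P=4\Delta\lceil wN/(sD)\rceil=O(w^{3/2}N/D^2)=O(N^{0.2294}).
\]
Then Lemma~\ref{lem:residue} runs in $\Oh(ND)$ time. The histograms are entries of a single $R\times k\times R$ product, whose factors have entries $z^{d_c(l,p^-)+1}$ and $z^{d_c(p^+,r)}$, or zero where these are undefined. By~\eqref{eq:mm} its exponent is at most
\[
 0.2294+0.5082+0.6502+\frac{0.5082^2}{4\cdot0.6502}<1.488 .
\]
Every term is the length of a feasible chain, and the largest term is the optimum of the class whenever that optimum is at least $v$. Queries whose largest term is at least $v$ are therefore finished. Every remaining query has $d_c(l,r)<v$ for all colors $c$ of the class.

\emph{Short chains: the sketch.} For the remaining queries the terms are the functions $d_c$ themselves, so $k\le2N/s$. Now put $\Delta=\lceil s/D\rceil$. Consider each of the $\Ot(s)$ blocks $T$ containing a point of color $c$, and let $e$ be its northeast corner. Apply Lemma~\ref{lem:levels} to $d_c(\cdot,e)$. Multiply each labelled rectangle by the rectangle of those $r$ that have $T$ as a block. Also give $c$ one box with label zero containing all queries.

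Property (S1) holds because $e\le r$. For (S2), the last point of a nonempty optimal chain lies in some block $T$ of $r$, and then $d_c(l,e)=d_c(l,r)$. Property (S3) holds because $r$ has $O(\lambda^2)$ blocks. We obtain a $2\Delta$-sketch with $\Ot(ks^2/\Delta)=\Ot(ND)$ boxes. With
\[
 P=2\lceil2N/D^2\rceil=O(N^{0.0164}),
\]
Lemma~\ref{lem:residue} again runs in $\Oh(ND)$ time.

\emph{Short chains: the histograms.} Form the tiles of Section~\ref{sec:flat} with group size $g$. Apply Theorem~\ref{thm:flat} to each color, with $\lceil\sqrt w\,\rceil$ as its parameter $\Delta$. Over the class this takes $\Oh(R^3/g+NRg/\sqrt w)$ time, and the two exponents are $1.4706$ and $1.4912$. For each exceptional pair of color $c$ that is a remaining query, add $z^{d_c(l,r)}$ to its histogram.

For each tile $A\times B$ multiply a $g\times k$ matrix by a $k\times g$ matrix. The entry $(l,c)$ of the first is $z^{d_c(l,b)}$. The entry $(c,r)$ of the second is $z^{d_c(a,r)-d_c(a,b)}$ if color $c$ assigned the strip $A\times\{r\}$ to this tile, and zero otherwise. For each remaining query, add its entries from the $O(\lambda^2)$ tiles containing it. By Theorem~\ref{thm:flat} and~\eqref{eq:sep}, every color has now contributed $z^{d_c(l,r)}$ exactly once.

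Split the inner dimension into pieces of size $g^3$. By~\eqref{eq:mm} a piece costs $\Oh(Pg^{4+1/12})$, so a tile costs $\Oh(PRg^{13/12})$. There are $\Ot(R^2/g^2)$ tiles, and the total exponent is
\[
 0.0164+3\cdot0.5082-\tfrac{11}{12}\cdot0.054=1.4915 .
\]
Every step is within the budget.
\end{proof}

\paragraph{Other multiplication bounds.} Any square multiplication exponent $\omega<3$, including Strassen's, suffices to break the barrier. Take $w=N^\gamma$, $g=N^{\gamma/4}$ and $D=N^{1/2-\eta}$ with $0<\eta\ll\gamma\ll1$. The long-chain product, the exceptional pairs and the tile products then have exponents $\omega/2+O(\gamma)$, $3/2+\eta-\gamma/4$ and $3/2+5\eta-(3-\omega)\gamma/4$.

\paragraph{Small weights.} A point of integer weight $j$ can be replaced by a chain of $j$ points inside its cell. Hence weighted colored 2D scores take $O((W+Q)^{1.492})$ time, where $W$ is the total weight.

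\section{Weighted colored queries}\label{sec:weighted}
\subsection{Exact one-dimensional queries}
An exponent below $3/2$ for weighted colored 1D queries implies truly subcubic max-plus multiplication~\cite[Section 7.2]{dd}. Alman and Vassilevska Williams~\cite{av} compute the max-plus product of two $m\times m$ matrices of polynomially bounded integers deterministically in $O(m^{2.9995})$ time. We give the converse reduction.

\begin{theorem}\label{thm:w1}
Weighted colored 1D range LIS can be solved exactly in $O(N^{1.49998}+K)$ time, including reporting.
\end{theorem}
\begin{proof}
As in Theorem~\ref{thm:main}, it suffices to compute scores for queries containing a common position $o$; Korogi's oracle~\cite[Theorem 1.1]{korogi} then reports the chains. Let $\eta=3\cdot10^{-5}$, $D=\lceil N^{1/2-\eta}\rceil$ and $R=N/D$. Enumerate the colors with at most $D$ points as before, leaving at most $R$ colors. Move each query endpoint toward $o$ to the nearest position congruent to $o$ modulo $D$. Evaluate the at most $2D$ colors of the discarded points on the original query. This costs $\Oh(ND)$ and leaves $O(R)$ distinct endpoints.

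For a color with $s$ points, let $F(l,r)$ be its score in local ranks, for $l\le o\le r$. We claim that $F$ has $\Ot(s)$ nonzero mixed differences. Korogi's algorithm represents each function $F(\cdot,r)$ by one root, using $\Ot(s)$ nodes in total~\cite[Lemma 5.1]{korogi}. Under that root, $F(l,r)-F(l+1,r)$ is determined by the node whose two children separate $l$ from $l+1$. By Lemma~\ref{lem:exchange} this difference is monotone in $r$. So it changes fewer times than there are nodes with that interval. Summing over $l$ proves the claim.

Cut the sorted left endpoints and the sorted right endpoints into runs of at most $g=\lfloor\sqrt D\rfloor$, and take products of runs as tiles. The value of $E$ at the corners of a tile is the sum of the mixed differences in its span, and the spans are disjoint. Each color thus has $\Ot(s)$ tiles that are not flat. Evaluating these directly costs $\Oh(Ng^2)=\Oh(ND)$ in total.

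By~\eqref{eq:sep}, the maximum over the flat colors of a tile is a $g\times R\times g$ max-plus product. It splits into $O(R/g)$ square products. All $O(R^2/g^2)$ tiles cost $\Oh(R^3/g^{0.0005})$, and $3/2+3\eta-0.00025(1/2-\eta)<3/2-\eta$.
\end{proof}

\subsection{Approximate two-dimensional queries}
All-Edges Sparse Triangle is the problem of testing prescribed pairs of sets for intersection. If the total set size plus the number of pairs is $m$, it takes $m^{18/13+o(1)}$ time, including a common element for each intersecting pair; see~\cite{ayz} and the proof of~\cite[Theorem 7.1]{dd}. That theorem also reduces it to colored 2D range LIS with any approximation factor below two.

\begin{theorem}\label{thm:approx}
Fix $0<\varepsilon<1$. Computing a $(1+\varepsilon)$-approximate score and a color attaining it, for weighted colored 2D queries, is equivalent to All-Edges Sparse Triangle under $N^{1+o(1)}$-time reductions. It therefore takes $N^{18/13+o(1)}$ time. Unweighted instances of height $H$ can be solved exactly in $(NH^2)^{18/13+o(1)}$ time.
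\end{theorem}
\begin{proof}
We encode as sets the lowest peaks and highest bases of~\cite{kr}. Center the instance at $o$, write $z_y=(o_x,y)$, and define $\sigma_S,\rho_T$ for all blocks as in Section~\ref{sec:main}. Choose a set $G$ of $O(\lambda/\varepsilon)$ integers such that every possible chain weight $f\ge0$ has some $\alpha\in G$ with $\alpha\le f\le(1+\varepsilon)\alpha$.

For a nonempty block $S$ and $\alpha\in G$, build a set $L(S,\alpha)$. For each color $c$ occurring in $S$, find by binary search the least $y$ with $z_y\ge\sigma_S$ and $d_c(\sigma_S,z_y)\ge\alpha$, if it exists. Insert $(c,I)$ for each interval $I$ in the dyadic decomposition of the heights at least $y$.

For a nonempty block $T$ and $\beta\in G$, build $U(T,\beta)$ similarly. For each color $c$ in $T$, find the greatest $y'$ with $z_{y'}\le\rho_T$ and $d_c(z_{y'},\rho_T)\ge\beta$, if it exists. Insert $(c,I)$ for each dyadic interval $I$ containing $y'$. All sets together have size $\Ot(N|G|)$.

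The sets $L(S,\alpha)$ and $U(T,\beta)$ share an element of color $c$ exactly when both heights exist and $y\le y'$. In that case $d_c(\sigma_S,\rho_T)\ge\alpha+\beta$. For a query $(l,r)$, test all $\Ot(|G|^2)$ pairs with $S$ a block of $l$ and $T$ a block of $r$. Return the largest successful $\alpha+\beta$ and its color, or zero if no test succeeds. This never exceeds the optimum.

Conversely, a nonempty optimal chain starts in some such $S$ and ends in some such $T$. It extends to a path from $\sigma_S$ to $\rho_T$, which visits a vertex $z_y$. Rounding the weights of the two parts of this path down to $G$ gives a successful test and loses a factor of at most $1+\varepsilon$. For the exact statement take $G=\{0,\dots,H\}$.
\end{proof}

Exact weighted colored 2D queries remain at the exponent $3/2$ of~\cite{dd}. Lemma~\ref{lem:two} holds for all weights, but our count of the value pairs $(i,j)$ in Theorem~\ref{thm:flat} does not.

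\paragraph{Use of generative AI.} An AI system developed the results and wrote this paper.

\end{document}
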